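# Pad first, then split: a short proof and a correction of the Behboodi–Piantanida bounds for the broadcast relay channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behboodi and Piantanida stated three inner bounds for the broadcast channel with two relays. Their main bound, in which both relays decode and forward, is false as printed: we give two noiseless counterexamples. We make two corresponding corrections and give a short, complete proof of the result. The corrected bound loses nothing that the original coding argument supports. The proof uses no typical sets, no covering or packing lemmas, and no Fourier–Motzkin elimination. With a short addition, it also gives the other two bounds exactly as printed.

## 1. Introduction

**Known results.** The main theorem of Behboodi and Piantanida [1, Theorem 1], announced in [2], is the DF-DF inner bound. It combines partial decode-and-forward [3] with Marton's broadcast region [4], in the form given by Liang and Kramer [5]. Theorems 2 and 3 of [1] let one or both relays compress and forward.

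The only proofs of these bounds that I know are the authors' sketches. The sketch for Theorem 1 bins five codebooks and searches them in three successive covering stages. It then decodes by joint typicality and appeals to an undisplayed Fourier–Motzkin elimination of eleven auxiliary rates. It does not treat the dependence between the selected indices and the codebook, the last block, or the passage to maximal error.

Without relays, short one-shot proofs of Marton's bound are known [6, 7]. The common-message proof in [7] still ends with Fourier–Motzkin elimination. The general coding theorems of [8, 9] concern acyclic networks. To use them here one would still have to unfold the network in time and reduce the resulting constraints.

**What is new.**

1. Theorem 1 of [1] is false for two independent reasons (Section 4), so its literal statement cannot be proved. Theorem 1 below corrects it. It covers every input distribution allowed in [1]. It also contains every solution of the rate constraints of [1] whenever the last covering step there is valid. I do not claim that it is the largest possible correction.
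2. The proof (Section 3) attaches the covering indices, called *pads*, to the messages **before** rate splitting. All rates then have closed forms, and the source makes one choice per block. One identity analyses that choice and all four decoders. One counting argument handles the last block, boundary points and maximal error together.
3. The same argument proves Theorems 2 and 3 of [1] with no change to their statements (Section 5).

**What is borrowed.** The superposition structure is essentially that of [1], and backward decoding is due to Willems [10]. Choosing in proportion to likelihood ratios and applying Jensen's inequality is the technique of Yassaee, Aref and Gohari [6]. Joint searches over superposed layers appear in [8, 11]. The counting argument combines the edge-removal idea of freezing a link's value [12] with Willems's passage from average to maximal error [13]. None of these results is used as a black box.

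## 2. Statement

A memoryless channel $W(y_1,z_1,y_2,z_2\mid x,x_1,x_2)$ has finite alphabets. Throughout, $b\in\{1,2\}$ and $\bar b=3-b$. The source sends $X$. Relay $b$ sends $X_b$ as a strictly causal function of its observations $Z_b$. Destination $b$ observes $Y_b$ and wants a common message of rate $R_0$ and a private message of rate $R_b$.

As in [1], achievability refers to deterministic codes and maximal error. Convex hulls are achievable by time sharing, so we fix one input distribution.

Let $P$ be any law of finite-valued variables $(V,X_1,X_2,U_0,\dots,U_4,X)$ under which $X_1$ and $X_2$ are independent given $V$. Extend it to the outputs by $W$. This includes the class used in [1], where $V$ is called $V_0$:
$$P_VP_{X_1|V}P_{X_2|V}P_{U_0|VX_1X_2}P_{U_1U_2|U_0X_1X_2}P_{U_3U_4X|U_1U_2}.$$

The channel enters through
$$
\begin{aligned}
A_b&=I(U_0U_b;Z_b|VX_b), & a_b&=I(U_b;Z_b|VU_0X_b),\\
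C_b&=I(VU_0X_bU_bU_{b+2};Y_b), & c_b&=I(X_bU_bU_{b+2};Y_b|VU_0),\\
d_b&=I(U_{b+2};Y_b|VU_0X_bU_b).
\end{aligned}
$$
The costs of correlation are
$$
\begin{aligned}
e_b&=I(U_0;X_{\bar b}|VX_b),\\
f_b&=I(U_b;X_{\bar b}|VU_0X_b), & g&=I(U_1;U_2|VU_0X_1X_2),\\
h_b&=I(U_{b+2};X_{\bar b}U_{\bar b}|VU_0X_bU_b), & m&=I(U_3;U_4|VU_0X_1X_2U_1U_2).
\end{aligned}
$$
For numbers $\delta_b\in[0,d_b]$, put
$$I_b=\min\{A_b+\delta_b,\ C_b\},\qquad J_b=\min\{a_b+\delta_b,\ c_b\}.$$

After expanding by the chain rule, **Theorem 1 of [1] asserts** that nonnegative rates are achievable if, with $\delta_b=d_b$ and for both $b$,
$$
\begin{aligned}
R_0+R_b&\le I_b-e_b-f_b,\\
R_0+R_1+R_2&\le I_b+J_{\bar b}-e_b-f_1-f_2-g-m,\\
2R_0+R_1+R_2&\le I_1+I_2-e_1-e_2-f_1-f_2-g-m.
\end{aligned}\tag{1}
$$

**Theorem 1 (corrected DF-DF bound).** *Let $R_0,R_1,R_2\ge0$. Choose pad rates $L_1,\dots,L_4$ with*
$$
\begin{aligned}
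L_b&\ge f_b, & L_1+L_2&\ge f_1+f_2+g,\\
L_{b+2}&\ge h_b, & L_3+L_4&\ge h_1+h_2+m.
\end{aligned}\tag{2}
$$
*Put $r_b=R_b+L_b+L_{b+2}$ and $\delta_b=\min\{d_b,\ R_b+L_{b+2}\}$. If*
$$R_0+e_b+r_b+(r_{\bar b}-J_{\bar b})^+\le I_b\qquad(b=1,2),\tag{3}$$
*then $(R_0,R_1,R_2)$ is achievable.*

The next lemma shows that this differs from the printed theorem in exactly two places. The printed theorem has $0$ in place of $h_b$, and $d_b$ in place of $\min\{d_b,R_b+L_{b+2}\}$.

**Lemma 1.** *For fixed $\delta_1,\delta_2$, the inequalities (1) hold if and only if (3) holds for some pad rates that satisfy (2) with $h_1,h_2$ replaced by $0$.*

*Proof.* Condition (3) says that
$$R_0+e_b+r_b\le I_b,\qquad R_0+e_b+r_1+r_2\le I_b+J_{\bar b}.$$
With (2), these give the first two lines of (1). Summing the first over $b$ gives the third.

Conversely, by (1) the two slacks in its first line are nonnegative and total at least $g+m$. Choose $\theta_1,\theta_2\ge0$ with sum $1$ such that $\theta_b(g+m)$ is at most the $b$th slack. Take $L_b=f_b+\theta_bg$ and $L_{b+2}=\theta_bm$. ∎

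**Corollary.** *If $(R_0,R_1+h_1,R_2+h_2)$ satisfies (1) with $\delta_b=\min\{d_b,R_b+h_b\}$, then $(R_0,R_1,R_2)$ is achievable. In particular, the printed inequalities suffice whenever $h_b=0$ and $d_b\le R_b$ for both $b$.*

*Proof.* Apply Lemma 1 and add $h_b$ to $L_{b+2}$. The resulting $\delta_b$ in Theorem 1 is at least as large, which only relaxes (3). ∎

The last case includes $U_3=U_1$, $U_4=U_2$, the choice used in [1] to recover Marton's region.

## 3. Proof of Theorem 1

### Step 1. Pad, then split

Put $\kappa_b=I(U_0;X_b|V)$ and $L_0=I(U_0;X_1X_2|V)=e_b+\kappa_b$. Define
$$\sigma_b=(r_b-J_b)^+,\qquad T_b=\min\{r_b,J_b\}-\delta_b,\qquad T_{b+2}=\delta_b,$$
$$T_0=R_0+L_0+\sigma_1+\sigma_2.$$
We have $T_b\ge0$ because $\delta_b\le r_b$ and $\delta_b\le d_b\le c_b$. Also $r_b=\sigma_b+T_b+T_{b+2}$.

By definition $T_b+T_{b+2}\le J_b$, and (3) says that $T_0+T_b+T_{b+2}\le I_b+\kappa_b$. Hence
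$$
\begin{gathered}
T_0+T_b\le A_b+\kappa_b,\qquad T_b\le a_b,\\
T_0+T_b+T_{b+2}\le C_b+\kappa_b,\qquad T_b+T_{b+2}\le c_b,\qquad T_{b+2}\le d_b.
\end{gathered}\tag{4}
$$

Consider a block of length $n$, and let $k=\lceil n^{2/3}\rceil$. The messages $w_0,w_1,w_2$ have $\lceil nR_i\rceil$ bits. The pads $\ell_0,\dots,\ell_4$, which the source will choose, have $\lceil nL_i\rceil$ bits, except that $\ell_0$ has $k$ more.

Cut each padded private message into three consecutive pieces, and move the first piece to the common index:
$$(\ell_b,\ell_{b+2},w_b)=(\mathrm{head}_b,\,t_b,\,t_{b+2}),\qquad t_0=(\ell_0,w_0,\mathrm{head}_1,\mathrm{head}_2).$$
Here $t_i$ has $\lfloor nT_i\rfloor$ bits for $i\ge1$, so $t_0$ has $nT_0+k+O(1)$ bits. Since $\delta_b\le L_{b+2}+R_b$, no bit of $\ell_b$ falls in $t_{b+2}$. Therefore
$$
\begin{gathered}
t_0\text{ determines }\ell_0,\qquad (t_0,t_b)\text{ determines }\ell_b,\\
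(t_0,t_b,t_{b+2})\text{ determines }\ell_{b+2},\ w_0,\ w_b.
\end{gathered}\tag{5}
$$

### Step 2. One block

Let $s=(s_0,s_1,s_2)$ denote the previous block's $(t_0,t_1,t_2)$. Define
$$Q=P_V\,P_{U_0|V}\prod_{b=1}^2P_{X_b|V}\,P_{U_b|VU_0X_b}\,P_{U_{b+2}|VU_0X_bU_b},$$
choosing undefined conditionals arbitrarily. Then $Q>0$ wherever $P>0$. For all index values, generate words of length $n$:
$$v(s_0),\quad u_0(s_0,t_0),\quad x_b(s_0,s_b),\quad u_b(s_0,s_b,t_0,t_b),\quad u_{b+2}(s_0,s_b,t_0,t_b,t_{b+2}).$$
Each word is drawn letter by letter from its factor of $Q$, independently given its parent words. The eight words selected by $(s,t)$ form a tuple $\xi$ with law $Q^n$.

For a set $F$ of these eight variables and an observed sequence $o$, define the *score*
$$\Lambda_F(\xi,o)=\frac{P^n(\xi_F,o)}{Q^n(\xi_F)}.$$
All five nodes follow one rule: **choose a candidate with probability proportional to its score.** They use independent coins, and choose arbitrarily if all scores vanish.

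| Node | Knows | Chooses | $F$ | $o$ |
|---|---|---|---|---|
| Source | $s,w$ | $\ell=(\ell_0,\dots,\ell_4)$ | all eight | none |
| Relay $b$ | $s_0,s_b$ | $t_0,t_b$ | $V,U_0,X_b,U_b$ | $z_b$ |
| Destination $b$ | $t_0,t_b$ | $s_0,s_b,t_{b+2}$ | $V,U_0,X_b,U_b,U_{b+2}$ | $y_b$ |

The source sends $x$ drawn from $P^n(x|\xi)$. Relay $b$ sends $x_b(s_0,s_b)$ and makes its choice at the end of the block.

For now, the four decoders receive a free *hint*: the first $2k$ bits of every $s_i$ and $t_i$, or the whole string if it is shorter. They consider only candidates that agree with the hint.

**Lemma 2.** *For fixed $s$ and $w$, all four decoders are correct with probability $1-o(1)$, averaged over the codebook and uniformly in $s,w$.*

*Proof.* Let $M$ be the number of values of $\ell$, and let $S_0$ be the average of their scores. The source chooses a given $\ell$, with tuple $\xi$, with probability
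$$\frac{P^n(\xi)}{Q^n(\xi)}\cdot\frac1{MS_0}.$$
Number the decoders $1,\dots,4$. Decoder $j$ is then correct with probability $1/S_j$, where $S_j$ is the sum of its candidates' scores divided by the true candidate's score.

Absorbing the factor $P^n(\xi)/Q^n(\xi)$ into the law of the codebook gives
$$\Pr(\text{all correct})\ \ge\ \frac1M\sum_\ell \mathbb E_\ell\,\frac1{S_0S_1S_2S_3S_4}.\tag{6}$$
Under $\mathbb E_\ell$, the tuple $\xi$ and the outputs are i.i.d. with law $P$. Given them, all other words are generated from their parents as before.

Let $\bar S_j$ be the conditional mean of $S_j$ given $\xi$ and the outputs. The function $1/\prod_jS_j=\exp(-\sum_j\ln S_j)$ is convex. By Jensen's inequality, (6) remains true with $\bar S_j$ in place of $S_j$. So it suffices to show that each $\bar S_j$ is at most $1$ plus a term tending to $0$ in probability.

Take any candidate $\xi'$ of any node. Let $K\subseteq F$ be the set of its words that have the same indices as in $\xi$. This set is closed under taking parents, and the remaining words have conditional law $Q^n(\cdot\mid\xi_K)$. Hence
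$$
\mathbb E_\ell\big[\Lambda_F(\xi',o)\,\big|\,\xi,\text{outputs}\big]
=\sum_{\xi'_{F\setminus K}}\frac{P^n(\xi_K,\xi'_{F\setminus K},o)}{Q^n(\xi_K)}
=\Lambda_K(\xi,o).\tag{7}
$$
Every $\log\Lambda_K(\xi,o)$ is a sum of $n$ bounded i.i.d. terms. By Chebyshev's inequality, it is within $o(k)$ of its mean, in probability.

*The source.* Here $K$ always contains $V,X_1,X_2$. If it contains nothing else, then $\Lambda_K=1$. Such candidates contribute at most $1$ to $\bar S_0$.

Otherwise $U_0\in K$. By (5), sharing the word $U_i$ forces $\ell'_i=\ell_i$. So the fraction of candidates with a given $K$ is at most $2^{-k-n\sum_{U_i\in K}L_i}$. This also counts the true candidate, for which $K=F$.

The mean of $\log\Lambda_K$ is $nD(P_K\|Q_K)$. By the chain rule, this divergence is the sum of the following terms:

- $L_0$, from $U_0$;
- $f_b$ if only $U_b$ of the pair $U_1,U_2$ is in $K$, or $f_1+f_2+g$ if both are;
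- at most $h_b$ if only $U_{b+2}$ of the pair $U_3,U_4$ is in $K$, or $h_1+h_2+m$ if both are.

By (2), the divergence is at most $\sum_{U_i\in K}L_i$. Thus each of these finitely many sets $K$ contributes at most $2^{-k+o(k)}$ to $\bar S_0$.

*The decoders.* The true candidate contributes $1$ to $\bar S_j$. By (7), a wrong candidate contributes $\Lambda_K/\Lambda_F=2^{-n\Delta+o(k)}$. Writing $O$ for the observed variable,
$$\Delta=I(F\setminus K;O\mid K)+D(P_F\|Q_F)-D(P_K\|Q_K).$$
On the variables seen by relay or destination $b$, the law $Q$ differs from $P$ only in making $U_0$ and $X_b$ independent given $V$. So each divergence is $\kappa_b$ if its set contains both $U_0$ and $X_b$, and $0$ otherwise. Classify wrong candidates by their first wrong index:

| Decoder | First wrong index | $K$ | Rate $T$ of the free indices | $\Delta$ |
|---|---|---|---|---|
| Relay | $t_0$ | $V,X_b$ | $T_0+T_b$ | $A_b+\kappa_b$ |
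| Relay | $t_b$ | $V,U_0,X_b$ | $T_b$ | $a_b$ |
| Destination | $s_0$ | $\emptyset$ | $T_0+T_b+T_{b+2}$ | $C_b+\kappa_b$ |
| Destination | $s_b$ | $V,U_0$ | $T_b+T_{b+2}$ | $c_b+\kappa_b$ |
| Destination | $t_{b+2}$ | $V,U_0,X_b,U_b$ | $T_{b+2}$ | $d_b$ |

In each row the free indices have at most $nT+k+O(1)$ bits. An index can be wrong only if it has more than $2k$ bits, and then the hint fixes $2k$ of them. So the row contains at most $2^{nT-k+O(1)}$ candidates. By (4), $T\le\Delta$. Each row therefore contributes at most $2^{-k+o(k)}$. ∎

### Step 3. Many blocks

Use $B$ blocks with independent codebooks, starting from a fixed $s$. Add the last block's $(t_0,t_1,t_2)$ to the hint. Keep $B$ fixed and let $n\to\infty$.

Suppose first that each node is handed the true indices in its "Knows" column. A block's $s$ is independent of that block's codebook. By Lemma 2 and a union bound, all decisions in all blocks are correct with probability $1-o(1)$.

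On that event, nothing needs to be handed over. Relay $b$ has $(s_0,s_b)$ from its decision in the previous block. Destination $b$ works backwards and has $(t_0,t_b)$ from the hint or from its decision in the next block. By (5), it recovers all its messages.

Now fix the codebooks and all coins so that the error, averaged over messages, is some $\varepsilon_n\to0$. The hint is then a function of the messages alone. Fix an integer $\gamma>T_0+T_1+T_2$, independent of $B$. For large $n$, the whole hint has at most $\gamma n-1$ bits.

### Step 4. Remove the hint

At least half of the message triples have error at most $2\varepsilon_n$. Among these, let $G$ be the set with the most popular hint. Then $G$ contains a fraction at least $2^{-\gamma n}$ of all triples. Build that hint into the relays and destinations. The resulting code needs no hint and works on every triple in $G$.

Take $B$ so large that $BR_i\ge4\gamma$ whenever $R_i>0$. Order each such message set at random, independently, and cut it into consecutive cells of size $N=2^{2\gamma n}$. A message set of rate zero is a single point and is left alone.

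Fix one cell position in each set, and form $N$ triples by taking the $j$th elements of these cells, $j=1,\dots,N$. Given the earlier triples, the next is uniform on a set that omits a fraction at most $3N/2^{4\gamma n}$ of all triples. For large $n$, it therefore lies in $G$ with probability at least $2^{-\gamma n-1}$. So all $N$ miss $G$ with probability at most $\exp(-2^{\gamma n-1})$.

There are only $2^{O(n)}$ triples of cells. Hence for some orderings every triple of cells meets $G$.

Use the cells as the new messages. The source sends a member of $G$ lying in the three given cells, and each destination reports the cells of its estimates. The maximal error is at most $2\varepsilon_n$, and the rates are at least $R_i-2\gamma/B$. Idle channel uses give the intermediate block lengths. Since $B$ can be arbitrarily large, Theorem 1 follows. ∎

## 4. Comparison with the printed theorem

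### Both corrections are needed

Both examples use distributions in the class of [1]. In both, $e_b=f_b=g=m=0$.

**Example 1 ($h_b$ cannot be dropped).** Let $X$ be a bit, let the relay inputs be constant, and let all four outputs equal $X$. Take $U_2=U_3=X$ uniform and $V,U_0,U_1,U_4$ constant.

With $\delta_b=d_b$ we get $I_1=J_1=I_2=J_2=1$, so (1) admits $(0,1,1)$. But both destinations see the same single bit per channel use, so $R_1+R_2\le1$. Here $d_b\le R_b$, and the only defect is $h_1=1$.

**Example 2 ($\delta_b$ cannot be replaced by $d_b$).** Let $X=(\alpha,\beta)$ be two bits and $X_1$ one bit. Let $X_2$ and $Z_1$ be constant, and let
$$Y_1=Z_2=X,\qquad Y_2=X_1.$$
Such cross links are expressly allowed by [1, Remark 2]. Take $V,\alpha,\beta$ independent and uniform, with $X_1=V$, $U_0=U_1=U_2=U_4=\alpha$ and $U_3=\beta$. Then $h_1=h_2=0$, and
$$(A_1,a_1,C_1,c_1,d_1)=(0,0,2,1,1),\qquad (A_2,a_2,C_2,c_2,d_2)=(1,0,1,0,0).$$

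With $\delta_b=d_b$ we get $I_1=J_1=I_2=1$ and $J_2=0$, so (1) admits $(0,0,1)$. But destination 2 hears only relay 1, which hears nothing. Hence $R_2=0$.

### Nothing supported by the original argument is lost

The sketch in [1, Appendix A] draws $U_{b+2}$ from $P_{U_{b+2}|U_b}$ and pays only $m$ to cover the pair $(U_3,U_4)$. This presupposes $h_1=h_2=0$, which we now assume. Before elimination, its constraints concern nonnegative rates $S_{0b},S_i,T_i$ (in the notation of [1]). They require
$$R_b=S_{0b}+S_b+S_{b+2},\qquad T_0\ge R_0+L_0+S_{01}+S_{02},$$
together with (4), and with (2) for $L_i=T_i-S_i$.

Take any solution. Then $T_{b+2}\le\min\{d_b,R_b+L_{b+2}\}=\delta_b$, so (4) gives
$$T_b+T_{b+2}\le J_b,\qquad T_0+T_b+T_{b+2}\le I_b+\kappa_b.$$
Since $r_b=S_{0b}+T_b+T_{b+2}$, the first inequality gives $(r_b-J_b)^+\le S_{0b}$. The second then gives (3). So Theorem 1 contains every solution of the original system.

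## 5. The two compress-and-forward bounds

**Theorem 2.** *Let $U_3,U_4$ be constant, and designate one or both relays as compressing. For each compressing relay $b$, suppose that $X_b$ is independent of the other inputs and auxiliary variables jointly. Let $\hat Z_b$ be generated by a kernel $P_{\hat Z_b|X_bZ_b}$ such that*
$$I(Z_b;\hat Z_b|X_bY_b)\le I(X_b;Y_b).\tag{8}$$
*For such $b$, redefine*
$$I_b=I(VU_0U_b;Y_b\hat Z_b|X_b),\qquad J_b=I(U_b;Y_b\hat Z_b|VU_0X_b).$$
*Then all nonnegative rates satisfying (1) are achievable.*

Theorem 2 of [1] is the case where relay 2 compresses and $U_0$ is independent of $X_1$ given $V$. There $e_1=e_2=f_1=0$, $f_2=I(U_2;X_1|VU_0)$ and $f_2+g=I(U_1X_1;U_2|VU_0)$. Theorem 3 of [1] is the case where both relays compress and $V$ is constant.

*Proof.* Since $d_b=h_b=0$, Lemma 1 supplies pad rates. Run Section 3 with three changes for each compressing relay $b$:

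- treat $X_b$ as constant in the source's codebook;
- replace $Y_b$ by $(Y_b,\hat Z_b,X_b)$;
- omit the relay's decoder, formally setting $A_b=a_b=\infty$.

Then $C_b,c_b$ become the new $I_b,J_b$, and the correlation costs are unchanged. It remains to supply $x_b$ and $\hat z_b$ to destination $b$.

Suppose first that $I(X_b;Y_b)=0$. By (8), $\hat Z_b$ is independent of the source's auxiliary variables given $(X_b,Y_b)$, so it can be dropped without changing $I_b,J_b$. In each block the relay sends a fresh i.i.d. word that is part of the codebook, and is thus known to the destination.

Otherwise, give each block an independent superposition codebook $x_b(p)$, $\hat z_b(p,q,l)$ drawn from $P_{X_b}P_{\hat Z_b|X_b}$. The indices $p,q$ have $\lceil nI(X_b;Y_b)\rceil+k$ bits, and $l$ has $\lceil nI(\hat Z_b;Y_b|X_b)\rceil$ bits. The first $p$ is fixed. Add two choices, again made in proportion to scores:

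- The relay sends $x_b(p)$ and then chooses $(q,l)$ with score $\omega=P^n(\hat z_b|x_b,z_b)/P^n(\hat z_b|x_b)$. Its $q$ becomes the next block's $p$.
- The destination, working backwards, knows $q$ and is given the first $2k$ bits of $p$ and of $l$. It chooses $(p,l)$ with score $P^n(y_b|x_b,\hat z_b)$.

Each choice adds one factor to the denominator of (6). For the relay, absorbing $\omega$ gives the chosen $\hat z_b$ the law $P^n(\cdot|x_b,z_b)$, so all true sequences are again i.i.d. with law $P$. Condition on all of them.

A rival has mean score $1$. So the relay's factor, its average score, has conditional mean at most $1+\omega/M'$, where $M'$ is the number of pairs $(q,l)$. By (8),
$$\log M'\ge k+nI(X_b;Y_b)+nI(\hat Z_b;Y_b|X_b)\ge k+nI(Z_b;\hat Z_b|X_b).$$
Hence $\omega/M'\le2^{-k+o(k)}$ in probability.

The destination's new choice adds two rows to the table in Lemma 2. If $p$ is wrong, then $T=\Delta=I(X_b\hat Z_b;Y_b)$. If only $l$ is wrong, then $T=\Delta=I(\hat Z_b;Y_b|X_b)$. So Lemma 2 holds with these choices included.

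The destination still needs the $2k$-bit prefixes and the last $q$. For large $n$ these total $O(n)$ bits, with a constant independent of $B$. Since $X_b$ is independent of the other inputs,
$$I(X_b;Y_b|XX_{\bar b})\ge I(X_b;Y_b)>0.$$
So the link $X_b\to Y_b$ has positive capacity for some fixed values of $X$ and $X_{\bar b}$. By Shannon's channel coding theorem, the relay can deliver these bits reliably in $O(n)$ further channel uses, a standard termination (see, e.g., [14]). This costs $O(1/B)$ in rate.

The source's hint still depends only on the messages, so Steps 3 and 4 apply as before. ∎

## References

1. A. Behboodi and P. Piantanida, "Cooperative strategies for simultaneous and broadcast relay channels," arXiv:1103.5133.
2. A. Behboodi and P. Piantanida, "Capacity of a class of broadcast relay channels," *Proc. IEEE ISIT*, 2010; arXiv:1005.0545.
3. T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory* 25, 1979.
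4. K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory* 25, 1979.
5. Y. Liang and G. Kramer, "Rate regions for relay broadcast channels," *IEEE Trans. Inf. Theory* 53, 2007; arXiv:cs/0606074.
6. M. H. Yassaee, M. R. Aref and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," arXiv:1303.0696.
7. J. Liu, P. Cuff and S. Verdú, "One-shot mutual covering lemma and Marton's inner bound with a common message," arXiv:1504.04092.
8. S.-H. Lee and S.-Y. Chung, "A unified approach for network information theory," arXiv:1401.6023.
9. Y. Liu and C. T. Li, "One-shot coding over general noisy networks," arXiv:2402.06021.
10. F. M. J. Willems, *Informationtheoretical Results for the Discrete Memoryless Multiple Access Channel*, Ph.D. thesis, KU Leuven, 1982.
11. H. Romero and M. K. Varanasi, "Rate splitting, superposition coding and binning for groupcasting over the broadcast channel: a general framework," arXiv:2011.04745.
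12. S. Jalali, M. Effros and T. Ho, "On the impact of a single edge on the network coding capacity," arXiv:1607.06793.
13. F. M. J. Willems, "The maximal-error and average-error capacity regions of the broadcast channel are identical: a direct proof," *Problems of Control and Information Theory* 19, 1990.
14. J. Hou and G. Kramer, "Short message noisy network coding with a decode-forward option," arXiv:1304.1692.
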